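\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sg}{\Sigma}
\newcommand{\kp}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\oc}{\omega_{\rm c}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title[Optimal cuts]{Optimal cuts for the jump inequality and for $\delta'$-interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the shape optimization problem for the attractive $\delta'$-interaction supported on an open arc $\Sg\subset\R^2$. Among all arcs with given endpoints, the line segment uniquely maximizes the lowest eigenvalue. It also uniquely maximizes the critical coupling, which is the best constant in the trace inequality for the jump across $\Sg$. Hence a coupling $\omega$ produces a bound state as soon as $\omega\diam\Sg>1.1577\ldots$, and this constant is sharp. Under a length constraint the segment is not optimal, in contrast to the $\delta$-interaction, and there is no optimal arc at all. Over arcs with chord-arc constant at most $M$, the supremum of length times critical coupling is $\frac1\pi\log M+O(1)$. In every dimension we prove that a flat cut is strictly better than each non-flat graph of small slope with the same boundary. The admissible slope does not depend on the shape of that boundary.
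\end{abstract}
\maketitle

\section{Introduction}

Let $\Sg\subset\R^d$, $d\ge2$, be a cut, that is, a bounded non-closed Lipschitz hypersurface. Dauge, Jex and Lotoreichik~\cite{DJL20} proved a trace Hardy inequality for the jump $[u]_\Sg$ of a function across $\Sg$. It implies that
\begin{equation}\label{eq:jump}
\int_{\R^d}|\nabla u|^2\dd x\ge\omega\int_\Sg|[u]_\Sg|^2\dd\sigma,
\qquad\forall\,u\in H^1(\R^d\setminus\ov\Sg),
\end{equation}
for all small $\omega>0$. For a class of planar curves this was shown earlier in~\cite{JL16}. The best constant $\oc(\Sg)$ in~\eqref{eq:jump} is the critical coupling of the Schr\"odinger operator with a $\delta'$-interaction on $\Sg$: this operator has a bound state exactly when $\omega>\oc(\Sg)$. The proof in~\cite{DJL20} does not tell how the constant, or the lowest eigenvalue, depends on the shape of the cut. The basic question is which cut binds least.

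For other singular interactions in the plane the answer is known. Among closed curves of given length, the circle maximizes the lowest eigenvalue both for the $\delta$-interaction~\cite{EHL06} and for the $\delta'$-interaction~\cite{L18}. Among open arcs of given length, the segment maximizes it for the $\delta$-interaction and for the Robin Laplacian on the slit plane~\cite{L16}. By monotonicity, the segment is then also optimal for given endpoints. An optimization problem for $\delta'$-interactions on star graphs is considered in~\cite{E26}. We know of no such result for the $\delta'$-interaction on an open arc, the only one of these models on a single curve with a positive critical coupling. Both known methods fail for it. The ground state of the segment is not a function of the distance to the segment, and the Birman--Schwinger operator has no explicit kernel.

The main result of this paper, Theorem~\ref{thm:segment}, states that the segment is the unique optimizer among all arcs with given endpoints, at every coupling. It gives the sharp isodiametric inequality
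\[
\oc(\Sg)\,\diam\Sg\le\mu_\star=1.1577\ldots,
\]
where $\mu_\star$ is the first eigenvalue of the Cauchy process on $(-1,1)$.

Unlike its counterpart in~\cite{L16}, this theorem cannot be deduced from an inequality at fixed length, because that inequality is false. Theorem~\ref{thm:length} shows that $\oc(\Sg)$ is unbounded on smooth arcs of unit length, and determines its growth in terms of the chord-arc constant up to an additive constant. The cause is the trace Hardy inequality itself. Its weight is not integrable, so a large amount of length can be stored near the endpoints without creating a bound state.

In dimension $d\ge3$ the corresponding problem is of Plateau type: is a flat cut optimal among all cuts with the same boundary? Theorem~\ref{thm:graph} gives a positive answer within graphs of small slope, uniformly in the shape of the boundary. We do not settle the problem for large slopes.

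The proof of the main theorem has three steps. A change of sign reduces the problem to a $\delta$-interaction in the presence of a Dirichlet obstacle; for partitions of the space this device appears in~\cite{BEL14}. Next, we transplant the ground state of the segment to a subarc. As in~\cite{EI01,L16}, this increases the free Birman--Schwinger energy, because chords become shorter. The new step is the control of the obstacle. We slide the subarc until it is balanced, and show that it then generates a smaller potential at every point of the obstacle. This rests on the concavity of the ground state and on Bobkov's isoperimetric inequality~\cite{B96}.

\subsection*{Organization of the paper}
The results are stated in Section~\ref{sec:setting}. Section~\ref{sec:flat} contains a bound of Birman--Schwinger type and the analysis of the flat cut. The optimality of the segment is proved in Section~\ref{sec:segment}. It is applied to the length constraint in Section~\ref{sec:length}. Section~\ref{sec:higher} treats higher dimensions.

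\section{Setting of the problem and the main results}\label{sec:setting}

\begin{hyp}\label{hyp}
The cut $\Sg$ is a non-empty, connected, relatively open subset of the boundary of a bounded Lipschitz domain in $\R^d$, and $\R^d\setminus\ov\Sg$ is connected.
\end{hyp}

For $d=2$ we call such a cut an \emph{arc}. Its closure is a simple rectifiable curve with two distinct endpoints, and its length is denoted by $|\Sg|$.

Let $\sigma$ be the surface measure on $\Sg$. A function $u$ in the usual Sobolev space $H^1(\R^d\setminus\ov\Sg)$ has a trace on each face of $\Sg$, and $[u]_\Sg\in L^2(\Sg)$ is the difference of the two traces. For $\omega>0$ the closed semibounded form
\[
H^1(\R^d\setminus\ov\Sg)\ni u\mapsto\int_{\R^d}|\nabla u|^2\dd x-\omega\int_\Sg|[u]_\Sg|^2\dd\sigma
\]
defines the Schr\"odinger operator with a $\delta'$-interaction of strength $\omega$. Its essential spectrum is $[0,\infty)$. We denote the bottom of its spectrum by $\lambda(\Sg,\omega)\le0$. Thus $\lambda(\Sg,\omega)$ is a negative eigenvalue if and only if $\omega>\oc(\Sg)$. By~\cite{DJL20} we have $\oc(\Sg)>0$.

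\begin{thm}\label{thm:segment}
Let $\Sg\subset\R^2$ be an arc which is not a segment, and let $I$ be the segment with the same endpoints. Then $\oc(\Sg)<\oc(I)$, and
\[
\lambda(\Sg,\omega)<\lambda(I,\omega)\qquad\text{for all }\omega>\oc(\Sg).
\]
\end{thm}

For $\omega\le\oc(\Sg)$ both sides vanish. Let $\mu_\star$ be the lowest eigenvalue of the form of $\sqrt{-\mathrm d^2/\mathrm dx^2}$ on functions vanishing outside $(-1,1)$. One has $\mu_\star\le3\pi/8$ by~\cite{BK04}, and $\mu_\star=1.1577\ldots$ by~\cite{KKMS10}.

\begin{cor}\label{cor:diam}
Let $\Sg\subset\R^2$ be an arc and let $I$ be a segment of length $\diam\Sg$. Then $\lambda(\Sg,\omega)\le\lambda(I,\omega)$ for all $\omega>0$, and
\[
\oc(\Sg)\,\diam\Sg\le\mu_\star,
\]
with equality for segments.
\end{cor}

An arc is \emph{$M$-chord-arc} if the length of every subarc is at most $M$ times the distance between its endpoints.

\begin{thm}\label{thm:length}
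For $M>1$ let $S(M)$ be the supremum of $|\Sg|\,\oc(\Sg)$ over all $M$-chord-arc arcs. Then
\[
\frac1\pi\log(4M-3)\le S(M)\le\frac1\pi\log(81M).
\]
The lower bound holds already for graphs of $C^\infty$-functions.
\end{thm}

The product $|\Sg|\,\oc(\Sg)$ is invariant under dilations, so we get the following consequence.

\begin{cor}
For all $L>0$ and $\omega>0$ there is a smooth arc of length $L$ on which the $\delta'$-interaction of strength $\omega$ has no bound state. In particular, whenever a segment has a bound state, it does not maximize $\lambda(\cdot,\omega)$ among arcs of the same length.
\end{cor}

Now let $d\ge2$ be arbitrary and put $n:=d-1$. We identify $\R^n$ with $\R^n\times\{0\}$, so that a bounded Lipschitz domain $D\subset\R^n$ is a flat cut. A Lipschitz function $h\colon\R^n\to\R$ vanishing outside $D$ defines the cut
\[
\Sg_h:=\{(x,h(x))\colon x\in D\},
\]
which has the same boundary as $D$.

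\begin{thm}\label{thm:graph}
For all $d\ge2$ and $T\ge1$ there is $\eps=\eps(d,T)>0$ with the following property. Let $D\subset\R^{d-1}$ be any bounded Lipschitz domain. Let $h\not\equiv0$ be Lipschitz, vanish outside $D$ and satisfy $|\nabla h|\le\eps$. Then $\oc(\Sg_h)<\oc(D)$, and
\[
\lambda(\Sg_h,\omega)<\lambda(D,\omega)\qquad\text{for }\oc(\Sg_h)<\omega\le T\oc(D).
\]
\end{thm}

\section{The flat cut and a Birman--Schwinger bound}\label{sec:flat}

For $\kp\ge0$ we put
\[
\cE_\kp(u):=\int_{\R^d}\big(|\nabla u|^2+\kp^2|u|^2\big)\dd x,
\qquad
\omega_\kp(\Sg):=\inf\frac{\cE_\kp(u)}{\|[u]_\Sg\|^2_{L^2(\Sg)}},
\]
where the infimum is over $u\in H^1(\R^d\setminus\ov\Sg)$ with non-zero jump. Thus $\omega_0=\oc$, and
\begin{equation}\label{eq:equiv}
\lambda(\Sg,\omega)<-\kp^2\quad\Longleftrightarrow\quad\omega>\omega_\kp(\Sg).
\end{equation}
As an infimum of non-decreasing affine functions of $\kp^2$, the function $\kp\mapsto\omega_\kp(\Sg)$ is non-decreasing and continuous on $[0,\infty)$.

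\begin{lem}\label{lem:reduce}
Let $\Sg,\Sg'$ be cuts, let $\omega\ge\oc(\Sg')$, and write $\lambda(\Sg',\omega)=-\kp^2$ with $\kp\ge0$. Then $\omega=\omega_\kp(\Sg')$. If $\omega_\kp(\Sg)<\omega_\kp(\Sg')$, then $\lambda(\Sg,\omega)<\lambda(\Sg',\omega)$.
\end{lem}

\begin{proof}
By~\eqref{eq:equiv} we have $\omega\le\omega_\kp(\Sg')$, and $\omega>\omega_{\kp'}(\Sg')$ for $0\le\kp'<\kp$. Equality follows by continuity if $\kp>0$ and by assumption if $\kp=0$. The second claim is~\eqref{eq:equiv} for $\Sg$.
\end{proof}

In the rest of this section $\kp>0$. Let
\[
G(r):=\int_0^\infty(4\pi t)^{-d/2}e^{-\kp^2t-r^2/4t}\dd t,
\qquad j(r):=-\frac{2G'(r)}r .
\]
We also write $G(x)=G(|x|)$ and $j(x)=j(|x|)$. Then $G$ is the Green function of $-\Delta+\kp^2$ in $\R^d$. The function $s\mapsto G(\sqrt s)$ is convex and decreasing, with derivative $-\frac14j(\sqrt s)$.

Let $\Lambda:=\sqrt{\kp^2-\Delta}$ in $L^2(\R^n)$. The partial Fourier transform of $G$ in the first $n$ variables is the symbol of $\frac12\Lambda^{-1}e^{-|x_d|\Lambda}$. Hence $e^{-s\Lambda}$ has the kernel $s\,j\big(\sqrt{|x-y|^2+s^2}\big)$. Letting $s\to0$ shows that the kernel of $\Lambda$ off the diagonal is $-j(x-y)$, and that
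\begin{equation}\label{eq:Lambda}
\langle\Lambda f,f\rangle=\kp\|f\|^2+\frac12\iint j(x-y)|f(x)-f(y)|^2\dd x\dd y,
\qquad f\in H^{1/2}(\R^n).
\end{equation}

Fix a bounded Lipschitz domain $D\subset\R^n$. We introduce the obstacle and its complement,
\[
\cA:=(\R^n\setminus D)\times\{0\},\qquad\cO:=\R^d\setminus\cA .
\]
Let $G_\cO$ be the Dirichlet Green function of $-\Delta+\kp^2$ in the connected open set $\cO$. It is symmetric, strictly positive, and decreasing in $\kp$. By Hunt's formula (see~\cite[Chap.~2]{CZ95}),
\[
G_\cO(x,y)=G(x-y)-R(x,y),\qquad R(x,y)=\int_\cA G(x-\xi)\dd\eta_y(\xi),
\]
where $\eta_y$ is a positive measure on $\cA$ of mass at most one, the harmonic measure for $-\Delta+\kp^2$.

For positive measures $\mu,\nu$ on $\cO$ we denote by $G(\mu,\nu)$, $G_\cO(\mu,\nu)$ and $R(\mu,\nu)$ the integrals of these kernels against $\mu\otimes\nu$. We put $G\mu:=G*\mu$ and $\hat\nu:=\int\eta_y\dd\nu(y)$. The symmetry of $R$ reads
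\[
R(\mu,\nu)=\int_\cA G\mu\dd\hat\nu=\int_\cA G\nu\dd\hat\mu .
\]
Consequently,
\begin{equation}\label{eq:sweep}
G\mu\le G\nu\ \text{ on }\cA
\quad\Longrightarrow\quad
R(\mu,\mu)\le\int_\cA G\mu\dd\hat\nu\le R(\nu,\nu).
\end{equation}

\begin{lem}\label{lem:BS}
Let either $\Sg=\Sg_h$, or let $D=(-1,1)$ and $\Sg$ be an arc with endpoints $(\pm1,0)$. Then for every non-negative $\phi\in L^2(\Sg\cap\cO)$
\[
G_\cO(\phi\sigma,\phi\sigma)\le\frac{\|\phi\|^2_{L^2(\Sg)}}{4\omega_\kp(\Sg)} .
\]
\end{lem}

\begin{proof}
We first construct a locally constant function $\chi\colon\cO\setminus\ov\Sg\to\{\pm1\}$ which changes sign across $\Sg$. For a graph we take $\chi(x,x_d)=\sgn(x_d-h(x))$.

For an arc, the function $\sqrt{(1+z)/(1-z)}$ has a holomorphic branch $f_1$ on $\mathbb C\setminus\ov\Sg$ and a holomorphic branch $f_2$ on $\cO$. The ratio of the two boundary values of $f_1$ on $\Sg$ is $\pm1$ and is locally constant, hence constant. It cannot be $+1$, since there is no single-valued branch around $z=1$. Thus $\chi:=f_1/f_2$ has the required properties, whether or not $\Sg$ meets $\cA$.

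For $v\in C_0^\infty(\cO)$ the function $u=\chi v$ belongs to $H^1(\R^d\setminus\ov\Sg)$. It satisfies $\cE_\kp(u)=\cE_\kp(v)$ and $|[u]_\Sg|=2|v|$. By density,
\[
4\omega_\kp(\Sg)\|v\|^2_{L^2(\Sg)}\le\cE_\kp(v),\qquad\forall\,v\in H^1_0(\cO).
\]
By the trace theorem, $\phi\sigma$ is a bounded functional on $H^1_0(\cO)$. Its Riesz representative with respect to $\cE_\kp$ is the Green potential $v$ of $\phi\sigma$. Therefore
\[
G_\cO(\phi\sigma,\phi\sigma)=\cE_\kp(v)=\int_\Sg\phi v\dd\sigma
\le\|\phi\|_{L^2(\Sg)}\Big(\frac{\cE_\kp(v)}{4\omega_\kp(\Sg)}\Big)^{1/2},
\]
and the claim follows.
\end{proof}

The trace theorem also shows that $G(\phi\sigma,\phi\sigma)<\infty$, so all the energies below are finite.

The next lemma shows that Lemma~\ref{lem:BS} is sharp for the flat cut. Let $H^{1/2}_D$ be the space of functions in $H^{1/2}(\R^n)$ vanishing a.e.\ outside $D$. It is compactly embedded in $L^2(D)$, and $C_0^\infty(D)$ is dense in it~\cite[Thm.~3.29]{McL}. Put
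\[
a:=\min\big\{\langle\Lambda f,f\rangle\colon f\in H^{1/2}_D,\ \|f\|=1\big\}>\kp .
\]
By~\eqref{eq:Lambda} there is a minimizer $F\ge0$. It satisfies
\begin{equation}\label{eq:EL}
\langle\Lambda F,f\rangle=a\langle F,f\rangle,\qquad\forall\,f\in H^{1/2}_D .
\end{equation}
If $D=(-1,1)$ we take $F$ even, by adding its reflection and normalizing. Let $\mu_0:=F\dd x$ and $m:=\hat\mu_0$.

\begin{lem}\label{lem:flat}
The following statements hold.
\begin{enumerate}
\item[(i)] $\omega_\kp(D)=a/2$ and $G_\cO(\mu_0,\mu_0)=1/(2a)$.
\item[(ii)] The function $F$ is smooth, positive and superharmonic in $D$, and
\begin{equation}\label{eq:local}
(\kp^2-\Delta)F=a^2F+p\quad\text{in }D,\qquad p:=a\,j*m\ge0 .
\end{equation}
\item[(iii)] Every sequence $\kp\to0$ has a subsequence along which $F$ converges in $L^2(D)$ to an a.e.\ positive function.
\end{enumerate}
\end{lem}

For $\kp=0$ the superharmonicity is known from~\cite{BK04,BD15}.

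\begin{proof}
(i) Let $u\in H^1(\R^d\setminus\ov D)$ have traces $f_\pm$ on the two sides of $\R^n$. Then $f:=f_+-f_-\in H^{1/2}_D$ and
\begin{equation}\label{eq:half}
\cE_\kp(u)\ge\langle\Lambda f_+,f_+\rangle+\langle\Lambda f_-,f_-\rangle\ge\tfrac12\langle\Lambda f,f\rangle .
\end{equation}
Equality holds for $u=\frac12\sgn(x_d)e^{-|x_d|\Lambda}f$. Hence $\omega_\kp(D)=a/2$.

The function $u_0:=e^{-|x_d|\Lambda}F$ lies in $H^1_0(\cO)$, because $C_0^\infty(D)$ is dense in $H^{1/2}_D$. By~\eqref{eq:EL} it satisfies $\cE_\kp(u_0,v)=2a\int_DFv\dd x$ for real $v\in H^1_0(\cO)$. Thus $u_0/(2a)$ is the Green potential of $\mu_0$, which gives the second identity.

(ii) By Hunt's formula, $u_0=2a\,G*(\mu_0-m)$. Taking the partial Fourier transform, we obtain $\Lambda F=a(F-m)$ in the sense of tempered distributions on $\R^n$. A second application of $\Lambda$ gives
\[
(\kp^2-\Delta)F=a^2F-a^2m-a\Lambda m .
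\]
In $D$ we have $m=0$ and $-\Lambda m=j*m$, which is smooth there. This proves~\eqref{eq:local} and the smoothness of $F$. Since $a>\kp$, we get $-\Delta F\ge0$. The minimum principle gives $F>0$.

(iii) For $\kp\le1$ the functions $F$ are bounded in $H^{1/2}_D$, hence precompact in $L^2(D)$. Any limit is non-negative, normalized and superharmonic in the sense of distributions. It is therefore positive a.e.
\end{proof}

\section{Optimality of the line segment}\label{sec:segment}

In this section we prove Theorem~\ref{thm:segment}. We use Bobkov's inequality~\cite{B96} in the following form. Let $\nu$ be a probability measure on $\R$ with an even log-concave density and distribution function $\Phi$. Then for Borel sets $E$ and $r>0$
\begin{equation}\label{eq:Bobkov}
\nu(E)\ge\Phi(x)>0\quad\Longrightarrow\quad\nu(E+[-r,r])\ge\Phi(x+r).
\end{equation}

\begin{lem}\label{lem:convex}
Let $\nu$ be a probability measure on $(-1,1)$ with a positive, even and concave density. Let $c\colon(-1,1)\to\R$ be $1$-Lipschitz with $\int c\dd\nu=0$. Then $|c|<1$, and every convex function $\varphi\colon(-1,1)\to[0,\infty)$ satisfies
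\[
\int\varphi(c(x))\dd\nu(x)\le\int\varphi(x)\dd\nu(x).
\]
\end{lem}

\begin{proof}
We have $|c(x)|\le\int|x-y|\dd\nu(y)$. The right-hand side is strictly convex in $x$ and equals $1$ at $x=\pm1$. Hence $|c|<1$.

The increasing rearrangement
\[
c^*(x):=\min\{t\colon\nu(\{c\le t\})\ge\Phi(x)\},\qquad x\in(-1,1),
\]
has the same distribution under $\nu$ as $c$. Let $E:=\{c\le c^*(x)\}$. At all points of $(-1,1)$ in $E+[-r,r]$ we have $c\le c^*(x)+r$. By~\eqref{eq:Bobkov}, this gives $c^*(x+r)\le c^*(x)+r$ whenever $x+r<1$. Thus both $c^*$ and $x-c^*(x)$ are non-decreasing, and the latter has mean zero.

If $\varphi$ is convex and Lipschitz, Chebyshev's inequality for two non-decreasing functions gives
\[
\int\big(\varphi(x)-\varphi(c^*(x))\big)\dd\nu
\ge\int\varphi'_+(c^*(x))\,\big(x-c^*(x)\big)\dd\nu\ge0 .
\]
A general $\varphi$ is an increasing limit of such functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:segment}]
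By scaling we may assume that $I=D=(-1,1)$, so that $L:=|\Sg|>2$. By Lemma~\ref{lem:reduce} it suffices to show that
\begin{equation}\label{eq:goal}
\omega_\kp(\Sg)<\omega_\kp(I)\qquad\text{for all }\kp\ge0 .
\end{equation}
Indeed, in the remaining range $\oc(\Sg)<\omega<\oc(I)$ we have $\lambda(\Sg,\omega)<0=\lambda(I,\omega)$. Let first $\kp>0$.

\smallskip
\noindent\emph{Step 1: a balanced subarc.}
Let $\gamma=(\gamma_1,\gamma_2)\colon[0,L]\to\ov\Sg$ be the arc-length parametrization from $(-1,0)$ to $(1,0)$. For $|x|\le1$ we have
\[
\gamma_1(1+x)\le x\le\gamma_1(L-1+x).
\]
Since $F$ is even, the intermediate value theorem gives $s\in[1,L-1]$ such that
\[
\int_{-1}^1c(x)F(x)\dd x=0,\qquad c(x):=\gamma_1(s+x).
\]
By Lemma~\ref{lem:flat}\,(ii), $F$ is positive and concave. So Lemma~\ref{lem:convex} applies to $c$ and to the normalization of $\mu_0$. In particular, the subarc $\Sg_s:=\gamma((s-1,s+1))$ lies in the strip $\{|x_1|<1\}\subset\cO$.

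Define $\phi(\gamma(s+x)):=F(x)$ on $\Sg_s$ and $\phi:=0$ elsewhere. Then $\|\phi\|_{L^2(\Sg)}=1$. Put $\mu:=\phi\sigma$.

\smallskip
\noindent\emph{Step 2: comparison of energies.}
Since $|\gamma(s+x)-\gamma(s+y)|\le|x-y|$ and $G$ is decreasing,
\[
G(\mu,\mu)\ge G(\mu_0,\mu_0).
\]
Let $\xi=(\xi_1,0)\in\cA$, so that $|\xi_1|\ge1$. The function $G(r)=\frac1{2\pi}K_0(\kp r)$ is convex, hence $t\mapsto G(|\xi_1-t|)$ is convex on $(-1,1)$. Projecting onto the axis and applying Lemma~\ref{lem:convex}, we find
\[
G\mu(\xi)\le\int_{-1}^1G(|\xi_1-c(x)|)F(x)\dd x
\le\int_{-1}^1G(|\xi_1-x|)F(x)\dd x=G\mu_0(\xi).
\]
By~\eqref{eq:sweep}, $R(\mu,\mu)\le R(\mu_0,\mu_0)$. Together with Lemma~\ref{lem:flat}\,(i) this yields
\begin{equation}\label{eq:weak}
G_\cO(\mu,\mu)\ge G_\cO(\mu_0,\mu_0)=\frac1{4\omega_\kp(I)} .
\end{equation}

\smallskip
\noindent\emph{Step 3: strict inequality.}
We claim that $\ell:=\sigma(\Sg\cap\cO)-2$ is positive. Suppose not. Since $\Sg\cap\cO$ is relatively open in $\Sg$, both endpoints of $\Sg_s$ then lie in $\cA$. They also lie in $\{|x_1|\le1\}$, so they are the points $(\pm1,0)$. This forces $\Sg_s=\Sg$, contradicting $L>2$.

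Let $\psi$ be the indicator function of $(\Sg\cap\cO)\setminus\Sg_s$, and put
\[
\beta_\kp:=G_\cO(\phi\sigma,\psi\sigma)>0,\qquad\tau:=\frac1{4\omega_\kp(\Sg)} .
\]
Lemma~\ref{lem:BS} for $\phi+t\psi$ with $t>0$, combined with~\eqref{eq:weak}, gives
\[
\tau(1+t^2\ell)\ge\frac1{4\omega_\kp(I)}+2t\beta_\kp .
\]
Choosing $t=\beta_\kp/(\tau\ell)$ and using $1/\tau\ge4\oc(\Sg)$, we arrive at
\begin{equation}\label{eq:strict}
\frac1{4\omega_\kp(\Sg)}\ge\frac1{4\omega_\kp(I)}+\frac{4\oc(\Sg)\beta_\kp^2}{\ell}.
\end{equation}
This proves~\eqref{eq:goal} for $\kp>0$.

Finally, let $\kp\to0$ along a sequence for which $s$ converges and $F$ converges in $L^2$. Then $\phi$ and $\psi$ converge in $L^2(\Sg\cap\cO)$ to non-zero non-negative functions. For $\kp\le1$ the kernel $G_\cO$ dominates the one for $\kp=1$, which is strictly positive and defines a bounded form on $L^2(\Sg\cap\cO)$. Hence $\liminf\beta_\kp>0$. The number $\ell$ does not depend on $\kp$, so~\eqref{eq:strict} gives~\eqref{eq:goal} for $\kp=0$.
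\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diam}]
Let $\Sg'\subset\Sg$ be a subarc whose endpoints are at distance $\diam\Sg$. Then $H^1(\R^2\setminus\ov{\Sg'})\subset H^1(\R^2\setminus\ov\Sg)$, and the two forms agree on the smaller space. Hence $\lambda(\Sg,\omega)\le\lambda(\Sg',\omega)$ and $\oc(\Sg)\le\oc(\Sg')$. If $\Sg'$ is not a segment, we apply Theorem~\ref{thm:segment} to it.

Letting $\kp\to0$ in Lemma~\ref{lem:flat}\,(i) gives $\oc((-1,1))=\mu_\star/2$. By scaling, $\oc(I)\,|I|=\mu_\star$ for every segment $I$.
\end{proof}

\section{Application to arcs of fixed length}\label{sec:length}

In this section we prove Theorem~\ref{thm:length}. The lower bound comes from the trace Hardy inequality, and the upper bound from Corollary~\ref{cor:diam}.

\subsection{Long arcs without bound states}
We corrugate a segment so that its length element is proportional to a Hardy weight. As in~\cite{DJL20}, the weight arises from a part of the $H^{1/2}$-seminorm of the jump.

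\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:length}]
Put
\[
b:=\sqrt{\frac M{M-1}},\qquad\rho(x):=\frac{b^2}{b^2-x^2},\quad|x|\le1 .
\]
Then $1\le\rho\le M$ and $\int_{-1}^1\rho\dd x=b\log\frac{b+1}{b-1}$. Given $\eta>0$, let
\[
h(x):=\int_0^x\zeta(t)\sqrt{\rho(t)^2-1}\dd t,\qquad|x|\le1 .
\]
Here $\zeta$ is smooth, vanishes near $0$, satisfies $|\zeta|\le1$, and equals $\pm1$ outside a set of measure at most $\eta$. We let its sign alternate so rapidly that $|h|<\eta$.

Let $\Sg$ be the graph of $h$ over $(-1,1)$. It is smooth. Since $\sqrt{1+h'^2}\le\rho\le M$, it is $M$-chord-arc. Moreover,
\begin{equation}\label{eq:len}
|\Sg|\ge b\log\frac{b+1}{b-1}-M\eta .
\end{equation}

Let $u\in H^1(\R^2\setminus\ov\Sg)$. Let $J(x)$ be the upper minus the lower trace of $u$ at $(x,h(x))$, extended by zero for $|x|\ge1$. Put $f(x):=u(x,\eta)-u(x,-\eta)$. Integration along vertical lines gives
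\[
\|f-J\|^2_{L^2(\R)}\le2\eta\,\cE_0(u).
\]
We apply the half-plane estimate~\eqref{eq:half}, with $\kp=0$, to the sets $\{\pm x_2>\eta\}$. This yields
\[
\cE_0(u)\ge\frac1{4\pi}\iint_{\R^2}\frac{|f(x)-f(y)|^2}{(x-y)^2}\dd x\dd y\ge N(f)^2,
\]
where
\[
N(f)^2:=\frac1{2\pi}\int_{-1}^1\int_{|y|>b}\frac{|f(x)-f(y)|^2}{(x-y)^2}\dd y\dd x .
\]
The seminorm $N$ is bounded on $L^2(\R)$ by a constant $C$ depending only on $M$. Hence $N(J)\le(1+C\sqrt{2\eta})\,\cE_0(u)^{1/2}$. On the other hand,
\[
N(J)^2=\frac1{\pi b}\int_{-1}^1|J|^2\rho\dd x\ge\frac1{\pi b}\int_\Sg|[u]_\Sg|^2\dd\sigma .
\]
Thus $\oc(\Sg)\ge(\pi b)^{-1}(1+C\sqrt{2\eta})^{-2}$. Multiplying by~\eqref{eq:len} and letting $\eta\to0$, we obtain
\[
S(M)\ge\frac1\pi\log\frac{b+1}{b-1}
=\frac2\pi\log\big(\sqrt M+\sqrt{M-1}\big)\ge\frac1\pi\log(4M-3).\qedhere
\]
\end{proof}

\subsection{The matching upper bound}
We use two facts from logarithmic potential theory~\cite{La72,R95}. A continuum $K$ has capacity at least $\frac14\diam K$. If $\nu$ is a compactly supported signed measure of total mass zero and finite energy, then $V(z):=\frac1{2\pi}\int\log|z-w|\dd\nu(w)$ satisfies
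\[
\int_{\R^2}|\nabla V|^2\dd x=\frac1{2\pi}\iint\log\frac1{|z-w|}\dd\nu(z)\dd\nu(w).
\]

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:length}]
Let $\Sg$ be $M$-chord-arc and put $\delta:=1/(2\pi\oc(\Sg))$. We may assume that $|\Sg|>2\delta$, since otherwise $|\Sg|\,\oc(\Sg)\le1/\pi$.

Let $K_1,K_2$ be the closed subarcs of length $\delta$ at the two ends of $\Sg$. Each has capacity at least $\delta/(4M)$. Let $\nu_1,\nu_2$ be their equilibrium measures, and define $V$ as above with $\nu=\nu_1-\nu_2$. Then
\[
\int_{\R^2}|\nabla V|^2\dd x\le\frac1\pi\log\frac{4M\diam\Sg}{\delta}.
\]
The complement of $\ov\Sg$ in the Riemann sphere is simply connected. So $V$ has a harmonic conjugate $u$ there, with $|\nabla u|=|\nabla V|$ and $u=O(|z|^{-1})$ at infinity. On $\Sg\setminus(K_1\cup K_2)$ the jump of $u$ equals, up to sign, the flux of $V$ around $K_1$, which is $1$.

Since $\Sg$ lies on the boundary of a Lipschitz domain and $u$ has finite Dirichlet integral, $u$ is square integrable near $\ov\Sg$. Cutting it off at a large radius, we get test functions in $H^1(\R^2\setminus\ov\Sg)$ whose Dirichlet integrals converge to that of $u$. Therefore
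\[
\oc(\Sg)\big(|\Sg|-2\delta\big)\le\frac1\pi\log\frac{4M\diam\Sg}{\delta}.
\]
Inserting $\delta$ and using Corollary~\ref{cor:diam} with $\mu_\star\le3\pi/8$, we conclude that
\[
|\Sg|\,\oc(\Sg)\le\frac1\pi\log(8\pi e\mu_\star M)\le\frac1\pi\log(3\pi^2eM)\le\frac1\pi\log(81M).\qedhere
\]
\end{proof}

\section{Generalization to higher dimensions}\label{sec:higher}

A hypersurface has no arc-length parametrization. To prove Theorem~\ref{thm:graph} we lift $F$ vertically instead. This makes chords longer. We show that the loss is outweighed by two gains: the graph has a larger area, and it lies further from the obstacle. For the $\delta$-interaction on a weakly deformed infinite plane, the competition between longer chords and larger area is analysed to second order in~\cite{EKL18}.

Let $\lambda_D$ be the lowest Dirichlet eigenvalue of $-\Delta$ in $D$. The following lemma is responsible for the uniformity in $D$.

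\begin{lem}\label{lem:gap}
There is $c=c(d,T)\in(0,1)$ such that $a\le(1-c)\sqrt{\kp^2+1}$ whenever $\lambda_D=1$ and $0<\kp\le T$.
\end{lem}

\begin{proof}
Let $\varphi\ge0$ be the normalized Dirichlet ground state, extended by zero. Let $\nu$ be the distribution of $|\xi|$ under the probability measure $|\hat\varphi(\xi)|^2\dd\xi$. Then $\int t^2\dd\nu(t)=1$.

Let $\mathcal J(t)$ be the mean of $\cos(te_1)$ over unit vectors $e\in\R^n$. This function is $1$-Lipschitz. It is the cosine or a normalized Bessel function, so $\mathcal J(r_0)<0$ for some $r_0>0$. Averaging the inequality $\int\varphi(x)\varphi(x+r_0e)\dd x\ge0$ over $e$ gives
\[
0\le\int\mathcal J(r_0t)\dd\nu(t)\le\mathcal J(r_0)+r_0\int|t-1|\dd\nu(t).
\]
Thus $\int|t-1|\dd\nu\ge c_d:=|\mathcal J(r_0)|/r_0$.

Put $b_0:=\sqrt{\kp^2+1}$. Then $|\sqrt{\kp^2+t^2}-b_0|\ge|t-1|/(1+2\kp)$. Since $a\le\langle\Lambda\varphi,\varphi\rangle=\int\sqrt{\kp^2+t^2}\dd\nu$, we obtain
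\[
2b_0(b_0-a)\ge\int\big(\sqrt{\kp^2+t^2}-b_0\big)^2\dd\nu(t)\ge\frac{c_d^2}{(1+2T)^2}.
\]
The claim follows because $b_0^2\le1+T^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
By scaling we may assume that $\lambda_D=1$. The inradius of $D$ is then at most a constant $\varrho=\varrho(d)$. Letting $\kp\to0$ in Lemmas~\ref{lem:flat}\,(i) and~\ref{lem:gap} gives $2\oc(D)\le1$. So if $\omega_\kp(D)\le T\oc(D)$, then $\kp\le2\omega_\kp(D)\le T$. By Lemma~\ref{lem:reduce} it is therefore enough to show that
\begin{equation}\label{eq:goal2}
\omega_\kp(\Sg_h)<\omega_\kp(D)\qquad\text{for }0\le\kp\le T .
\end{equation}

Let $0<\kp\le T$ and $W:=\sqrt{1+|\nabla h|^2}$. Define $\phi(x,h(x)):=F(x)/W(x)$. Then $\mu:=\phi\sigma$ is the image of $\mu_0$ under $x\mapsto(x,h(x))$. We set
\[
g:=Fh\in H^{1/2}_D,\qquad\theta:=\exp\big(-\tfrac12\eps^2(T\varrho+d)\big)\le\frac1{1+\eps^2}.
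\]

\smallskip
\noindent\emph{Step 1: the loss from longer chords.}
The convexity of $s\mapsto G(\sqrt s)$ gives
\[
G(\mu,\mu)\ge G(\mu_0,\mu_0)-\frac14\iint j(x-y)F(x)F(y)\big(h(x)-h(y)\big)^2\dd x\dd y .
\]
By~\eqref{eq:Lambda}, the double integral equals $2\langle\Lambda g,g\rangle-2\langle\Lambda F,Fh^2\rangle$. By~\eqref{eq:EL} we thus have
\begin{equation}\label{eq:s1}
G(\mu,\mu)\ge G(\mu_0,\mu_0)-\tfrac12\langle(\Lambda-a)g,g\rangle .
\end{equation}

\smallskip
\noindent\emph{Step 2: the gain from the area.}
Since $1-1/W=|\nabla h|^2/(W(W+1))\ge\frac\theta2|\nabla h|^2$,
\begin{equation}\label{eq:s2}
\|\phi\|^2_{L^2(\Sg_h)}=\int_D\frac{F^2}W\dd x\le1-\frac\theta2\int_DF^2|\nabla h|^2\dd x .
\end{equation}

\smallskip
\noindent\emph{Step 3: the gain from the obstacle.}
The function $j(r)$ is a multiple of $r^{-d/2}K_{d/2}(\kp r)$. Hence
\[
-\frac{j'(r)}{j(r)}=\kp\,\frac{K_{d/2-1}(\kp r)}{K_{d/2}(\kp r)}+\frac dr\le T+\frac dr .
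\]
Let $x\in D$, $\xi\in\cA$ and $r:=|x-\xi|$. As $h$ vanishes outside $D$, we have $|h(x)|\le\eps\min\{r,\varrho\}$. The distance $r':=\sqrt{r^2+h(x)^2}$ from $(x,h(x))$ to $\xi$ satisfies $r'-r\le h(x)^2/(2r)$. It follows that $j(r')\ge\theta j(r)$. Using convexity again,
\[
G(r')\le G(r)-\tfrac14j(r')h(x)^2\le G(r)-\tfrac\theta4j(r)h(x)^2 .
\]
In particular $G\mu\le G\mu_0$ on $\cA$. We integrate the last estimate against $\mu_0\otimes m$ and use~\eqref{eq:sweep}. With $p$ from~\eqref{eq:local}, this gives
\begin{equation}\label{eq:s3}
R(\mu,\mu)\le\int_\cA G\mu\dd m\le R(\mu_0,\mu_0)-\frac\theta{4a}\int_DpFh^2\dd x .
\end{equation}
This also shows that the last integral is finite.

\smallskip
\noindent\emph{Step 4: conclusion.}
We claim that $g\in H^1_0(D)$ and that
\begin{equation}\label{eq:s4}
\|\Lambda g\|^2-a^2\|g\|^2\le\int_D\big(F^2|\nabla h|^2+pFh^2\big)\dd x .
\end{equation}
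Note that $\|\Lambda g\|^2=\|\nabla g\|^2+\kp^2\|g\|^2$. If $h$ has compact support in $D$, testing~\eqref{eq:local} with $Fh^2$ gives~\eqref{eq:s4} with equality. In general we apply this to $\sgn(h)(|h|-t)_+$, let $t\to0$, and use weak lower semicontinuity.

Since $g\ne0$ and $\lambda_D=1$, the number $b:=\|\Lambda g\|/\|g\|$ is at least $\sqrt{\kp^2+1}$. So $a\le(1-c)b$ by Lemma~\ref{lem:gap}. Moreover, $\langle\Lambda g,g\rangle\le b\|g\|^2$. Combining~\eqref{eq:s1}--\eqref{eq:s4} with $G_\cO(\mu_0,\mu_0)=1/(2a)$, we obtain
\[
G_\cO(\mu,\mu)-\frac{\|\phi\|^2_{L^2(\Sg_h)}}{2a}
\ge\frac{b-a}{4a}\big(\theta(b+a)-2a\big)\|g\|^2 .
\]
Now we choose $\eps=\eps(d,T)$ so small that $\theta\ge1-c/4$. Then $\theta(b+a)-2a\ge cb/2$ and $b-a\ge cb$. Since $b^2\ge a$ and $\|\phi\|_{L^2(\Sg_h)}\le1$, Lemma~\ref{lem:BS} yields
\[
\frac1{4\omega_\kp(\Sg_h)}\ge\frac1{4\omega_\kp(D)}+\frac{c^2}8\int_DF^2h^2\dd x .
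\]
This proves~\eqref{eq:goal2} for $\kp>0$. By Lemma~\ref{lem:flat}\,(iii), the last integral has a positive limit along some sequence $\kp\to0$. This gives the case $\kp=0$.
\end{proof}

\begin{remark}
For $d=2$, Theorem~\ref{thm:segment} shows that no restriction on the slope or on the coupling is needed. For $d\ge3$ we do not know whether the flat cut is optimal among all cuts with the same boundary, even when $D$ is a disc.
\end{remark}

\end{document}
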